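\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the eigenvalue--width inequality]{A short proof of the inequality between the first Neumann eigenvalue and the width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof, with explicit constants, of the lower bound of Wang--Xu and Amato--Bucur--Fragal\`a for the first Neumann eigenvalue of a convex planar domain by its diameter and width. The proof uses no estimate of eigenfunctions.
\\[3mm]
Mathematics Subject Classification: 35P15, 26D10, 52A10.
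\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Payne and Weinberger \cite{PW} (see also \cite{Beb}) proved that the first Neumann eigenvalue
\[
\mu_1(\Omega)=\inf\Big\{\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2}:\ u\in H^1(\Omega)\setminus\{0\},\ \int_\Omega u=0\Big\}
\]
of a bounded convex domain $\Omega$ of diameter $D$ satisfies $\mu_1(\Omega)\geq \pi^2/D^2$. For compact manifolds of non-negative Ricci curvature the same bound is due to Zhong and Yang \cite{ZY}, who refined the gradient estimate of Li and Yau \cite{LY}. Hang and Wang \cite{HW} settled the equality case. They conjectured that on convex domains the bound can be improved by a term which is quadratic in the width.

\begin{definition}\label{def width}
Let $\Omega\subseteq\mathbb{R}^2$ be a bounded convex domain. For $v\in\mathbb{S}^1$, let $\ell(v)$ be the length of the longest segment in $\overline\Omega$ parallel to $v$. The width of $\Omega$ is
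\[
\mathrm{Width}(\Omega)=\min_{v\in\mathbb{S}^1}\ell(v).
\]
\end{definition}

Our purpose is to give a short proof of the following theorem.

\begin{theorem}\label{thm main}
Let $\Omega\subseteq\mathbb{R}^2$ be a bounded convex domain with diameter $D$ and width $\epsilon\leq D/8$. Then
\begin{equation}\label{main ineq}
\mu_1(\Omega)\geq\frac{\pi^2}{D^2-\epsilon^2/100}\geq\frac{\pi^2}{D^2}+\frac{\pi^2}{100}\cdot\frac{\epsilon^2}{D^4}.
\end{equation}
\end{theorem}

\begin{remark}
For $D=2$ we get $\mu_1(\Omega)\geq\frac{\pi^2}{4}+C_2\cdot\mathrm{Width}(\Omega)^2$ whenever $\mathrm{Width}(\Omega)<C_1$, where $C_1=\frac14$ and $C_2=\frac{\pi^2}{1600}$. This is the main theorem of Wang and Xu \cite[Theorem 1.2]{WX}. Corollary \ref{cor all widths} removes the restriction on the width, at the price of a smaller constant and without a compactness argument.

Rectangles have $\mu_1=\pi^2/(D^2-\epsilon^2)$, so the power of $\epsilon$ in \eqref{main ineq} is optimal. We have not optimized the constants.
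\end{remark}

We know of two earlier approaches to this inequality. Wang and Xu \cite{WX} compare the first eigenfunction of $\Omega$ with that of a weighted ODE, following Jerison \cite{Jer} and Choi--Jerison--Kim \cite{CJK}. They need refined gradient estimates for both eigenfunctions, a $C^1$ comparison between them, and an integral bound of the Hessian. Amato, Bucur and Fragal\`a \cite{ABF} combine an $L^\infty$ estimate of the eigenfunction with a geometric analysis of the cells of fine Payne--Weinberger partitions. Their result is more general, since it holds in all dimensions. In \cite{ABF2} they extend it to the weighted $p$-Laplacian and track the constant.

Two recent works are also related. Hu \cite{Hu} showed that the eigenvalues of $\Omega$ and of the weighted ODE along a diameter differ by $O(\epsilon^2)$; this error has the same order as the gain in \eqref{main ineq}. The work closest to ours in method is that of Li, Sun and Wang \cite{LSW}. They proved $\mu_1(\Omega)\geq\mu_1(R)$ when a minimum-area enclosing rectangle $R$ of $\Omega$ is sufficiently elongated. That bound does not give \eqref{main ineq}, because the long side of $R$ can equal $D$, as it does for ellipses. We pass from the plane to an interval by the flux argument of \cite[Sections 3 and 4]{LSW}. We work in the coordinates of \cite{WX}, where their shear term vanishes, and we do not need their sharp transverse estimate.

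The new ingredient is Lemma \ref{lem cut-off}, which produces the gain $\epsilon^2$. Let $h(x)$ be the length of the vertical sections of $\Omega$. The Liouville transform in Section \ref{sec Liouville} leads to a Dirichlet energy on an interval with potential $\frac34(h'/h)^2$. In \cite{WX} this potential is integrated against an eigenfunction, which must therefore be controlled pointwise. In Section \ref{sec cut-off} we instead spend two thirds of the potential on splitting an arbitrary function into three pieces, using the IMS localization formula (see \cite[Section 3.1]{CFKS}) with a cut-off depending on $\log h$. Each piece lives on an interval of length at most $\sqrt{D^2-\epsilon^2/100}$, so Wirtinger's inequality gives the gain at once.

In Section \ref{sec coordinates} we fix the coordinates. In Section \ref{sec inequality} the last third of the potential absorbs the slope of the boundary, and the theorem follows.

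All the lemmas, including the borrowed ones, are proved below. Apart from elementary convexity and the density of smooth functions in $H^1(\Omega)$, we only use Wirtinger's inequality: if $f$ is absolutely continuous on $[a,b]$, and either $f(a)=f(b)=0$ or $\int_a^b f=0$, then
\begin{equation}\label{Wirtinger}
\pi^2\int_a^b f^2\leq(b-a)^2\int_a^b(f')^2.
\end{equation}

\part{The estimates on an interval}

In this part $h:[0,d]\to[0,\infty)$ is a continuous concave function with
\[
\max_{[0,d]}h=h(\tau_0)=\epsilon>0,\qquad \tau_0\in[0,d].
\]
Thus $h$ is absolutely continuous on $[0,d]$, and it is positive and locally Lipschitz on $(0,d)$. We write $p=h'/h$.

\section{The Liouville transform of the flux}\label{sec Liouville}

For eigenfunctions the following computation goes back to \cite{PW}. In the present form it is contained in \cite[Lemma 3.1]{LSW}.

\begin{lemma}\label{lem Liouville}
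Let $f\in C[0,d]$ satisfy $\int_0^d hf=0$, and put $F(x)=\int_0^x hf$. Then $w=F/\sqrt h$ extends to a Lipschitz function on $[0,d]$ with $w(0)=w(d)=0$, and
\[
\int_0^d hf^2\geq\int_0^d\Big[(w')^2+\frac34p^2w^2\Big].
\]
\end{lemma}

\begin{proof}
\textbf{Step (1)}. For $0\leq t<x\leq d/2$, the concavity of $h\geq0$ gives $|p(x)|\leq1/x$ and $h(t)\leq2h(x)$. The latter implies $|w(x)|\leq2x\sqrt{\epsilon}\max|f|$. Since $F(x)=-\int_x^d hf$, the same bounds for $p$ and $w$ hold on $[d/2,d)$ with $d-x$ in place of $x$. Hence $w$ tends to $0$ at both ends and $pw$ is bounded. From
\begin{equation}\label{w prime}
\sqrt h\,f=w'+\frac12pw
\end{equation}
we see that $w'$ is bounded too.

\textbf{Step (2)}. Squaring \eqref{w prime} and using $h'\cdot(w^2/h)'=2pww'-p^2w^2$, we get
\[
hf^2=(w')^2+\frac34p^2w^2+\frac12h'\cdot\Big(\frac{w^2}{h}\Big)'.
\]
Integrate the last term by parts. The boundary term $\frac12pw^2$ tends to $0$ at both ends by Step (1), and $h''$ is a non-positive measure. So this term has non-negative integral.
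\end{proof}

\section{The logarithmic cut-off}\label{sec cut-off}

Condition \eqref{diam condition} below forces $h$ to be small at the ends of the interval when $d$ is close to $D$. This effect is also the source of the gain in \cite[Lemma 4.2]{WX}.

\begin{lemma}\label{lem cut-off}
Assume that
\begin{equation}\label{diam condition}
(x_1-x_2)^2+\Big(\frac{h(x_1)+h(x_2)}{2}\Big)^2\leq D^2,\qquad\forall x_1,x_2\in[0,d],
\end{equation}
and let $L=\sqrt{D^2-\epsilon^2/100}$. Then every Lipschitz function $w$ with $w(0)=w(d)=0$ satisfies
\[
\int_0^d\Big[(w')^2+\frac12p^2w^2\Big]\geq\frac{\pi^2}{L^2}\int_0^d w^2.
\]
\end{lemma}

\begin{proof}
\textbf{Step (1)}. Define the absolutely continuous functions
\[
\theta=\frac\pi2\log_{10}\frac{\epsilon}{\max\{h,\epsilon/10\}},\qquad w_1=w\cos\theta,\qquad w_2=w\sin\theta.
\]
We have $|\theta'|\leq\frac{\pi}{2\ln10}|p|$ almost everywhere, and $\big(\frac{\pi}{2\ln10}\big)^2<\frac12$. Therefore
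\begin{equation}\label{IMS}
w_1^2+w_2^2=w^2,\qquad (w_1')^2+(w_2')^2=(w')^2+(\theta')^2w^2\leq(w')^2+\frac12p^2w^2.
\end{equation}

\textbf{Step (2)}. By concavity, $\{h\geq\epsilon/10\}$ is an interval $[a,b]$, and $b-a\leq L$ by \eqref{diam condition}. Since $\theta=\pi/2$ wherever $h\leq\epsilon/10$, and $w(0)=w(d)=0$, the function $w_1$ vanishes outside $(a,b)$.

Since $\theta(\tau_0)=0$, the function $w_2$ vanishes at $0$, $\tau_0$ and $d$. By \eqref{diam condition}, both $[0,\tau_0]$ and $[\tau_0,d]$ have length at most $\sqrt{D^2-\epsilon^2/4}\leq L$.

Applying \eqref{Wirtinger} on these three intervals gives $\pi^2\int_0^d w_i^2\leq L^2\int_0^d(w_i')^2$ for $i=1,2$. Add the two inequalities and use \eqref{IMS}.
\end{proof}

\part{The convex domain in the plane}

From now on $\Omega\subseteq\mathbb{R}^2$ is a bounded convex domain with diameter $D$ and width $\epsilon$, and $L=\sqrt{D^2-\epsilon^2/100}$.

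\section{The choice of coordinates}\label{sec coordinates}

The following coordinates are those of \cite[Lemma 8.1]{WX}.

\begin{lemma}\label{lem coordinates}
After a rigid motion,
\[
\overline\Omega=\{(x,y):0\leq x\leq d,\ h_-(x)\leq y\leq h_+(x)\},
\]
where $h_+$ and $-h_-$ are continuous and concave, and $h=h_+-h_-$ satisfies \eqref{diam condition} and
\begin{equation}\label{slope}
\max h=\epsilon,\qquad |h_+'|+|h_-'|=|h'|\quad\text{almost everywhere}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the convex body $K=\{z-z':z,z'\in\overline\Omega\}$. We have $\ell(v)=\max\{r:rv\in K\}$, so $\epsilon$ is the radius of the largest disc in $K$ centred at $0$. Rotate so that this disc touches $\partial K$ at $(0,\epsilon)$. A supporting line of $K$ at this point is tangent to the disc, hence horizontal. Thus $\overline\Omega$ lies in a horizontal strip of height $\epsilon$ and contains a vertical segment of length $\epsilon$.

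Translate so that $\overline\Omega$ projects onto $[0,d]$, let $h_\pm$ be its boundary functions, and let $\tau_0$ be the abscissa of that segment. Then $h(\tau_0)=\epsilon$, and both concave functions $h_+$ and $-h_-$ are maximal at $\tau_0$. Their derivatives are non-negative to the left of $\tau_0$ and non-positive to the right, which gives \eqref{slope}.

Finally, the two numbers $h_+(x_1)-h_-(x_2)$ and $h_+(x_2)-h_-(x_1)$ have sum $h(x_1)+h(x_2)$. So there are two points of $\overline\Omega$, with abscissas $x_1$ and $x_2$, whose heights differ by at least half of this sum. This gives \eqref{diam condition}.
\end{proof}

\section{The lower bound of the eigenvalue}\label{sec inequality}

We first prove an anisotropic Poincar\'e inequality, which needs no assumption on the width.

\begin{prop}\label{prop Poincare}
In the coordinates of Lemma \ref{lem coordinates}, every $u\in H^1(\Omega)$ with $\int_\Omega u=0$ satisfies
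\[
\int_\Omega u^2\leq\frac{L^2}{\pi^2}\int_\Omega u_x^2+5\epsilon^2\int_\Omega u_y^2.
\]
\end{prop}

\begin{proof}
\textbf{Step (1)}. By density we may assume $u\in C^1(\mathbb{R}^2)$. The average of $u$ over the vertical section,
\[
\bar u(x)=\int_0^1u\big(x,(1-t)h_-(x)+th_+(x)\big)\,dt,
\]
is absolutely continuous on $[0,d]$, because $h_\pm$ are. By \eqref{slope} we have $|(1-t)h_-'+th_+'|\leq|h'|\leq\epsilon|p|$. Differentiating under the integral, we get
\begin{equation}\label{average}
|\bar u'|\leq\frac1h\int_{h_-}^{h_+}\big(|u_x|+\epsilon|p||u_y|\big)\,dy\qquad\text{almost everywhere}.
\end{equation}

\textbf{Step (2)}. Let $A=\int_0^d h\bar u^2$ and $F(x)=\int_0^x h\bar u$, so that $F(0)=F(d)=0$. Lemma \ref{lem Liouville} with $f=\bar u$, followed by Lemma \ref{lem cut-off}, yields
\begin{equation}\label{A lower}
A\geq\int_0^d\Big(\frac{\pi^2}{L^2}+\frac{p^2}{4}\Big)\frac{F^2}{h}\,dx=\int_\Omega\Big(\frac{\pi^2}{L^2}+\frac{p^2}{4}\Big)\frac{F^2}{h^2}.
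\end{equation}
Integrating by parts, and then using \eqref{average}, the Cauchy--Schwarz inequality and \eqref{A lower}, we obtain
\begin{align*}
A=-\int_0^dF\bar u'&\leq\int_\Omega\frac{|F|}{h}\Big(\frac{\pi}{L}\cdot\frac{L}{\pi}|u_x|+\frac{|p|}{2}\cdot2\epsilon|u_y|\Big)\\
&\leq A^{\frac12}\Big(\frac{L^2}{\pi^2}\int_\Omega u_x^2+4\epsilon^2\int_\Omega u_y^2\Big)^{\frac12}.
\end{align*}
Hence $A\leq\frac{L^2}{\pi^2}\int_\Omega u_x^2+4\epsilon^2\int_\Omega u_y^2$. On the other hand, \eqref{Wirtinger} on each vertical section gives
\[
\int_\Omega u^2=A+\int_\Omega(u-\bar u)^2\leq A+\frac{\epsilon^2}{\pi^2}\int_\Omega u_y^2.
\]
Since $4+\pi^{-2}<5$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
If $\epsilon\leq D/8$, then $L^2\geq63\epsilon^2\geq5\pi^2\epsilon^2$. By Proposition \ref{prop Poincare}, $\pi^2\int_\Omega u^2\leq L^2\int_\Omega|\nabla u|^2$ for every $u\in H^1(\Omega)$ with $\int_\Omega u=0$. Thus $\mu_1(\Omega)\geq\pi^2/L^2$. The second inequality in \eqref{main ineq} follows from $\frac1{1-s}\geq1+s$ for $s\in[0,1)$.
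\end{proof}

To treat arbitrary widths, we add seven rounds of the bisection of Payne and Weinberger \cite{PW}.

\begin{cor}\label{cor all widths}
Every bounded convex domain $\Omega\subseteq\mathbb{R}^2$ with diameter $D$ and width $\epsilon$ satisfies
\[
\mu_1(\Omega)\geq\frac{\pi^2}{D^2-10^{-7}\epsilon^2}.
\]
\end{cor}

\begin{proof}
\textbf{Step (1)}. The area of $\Omega$ satisfies
\begin{equation}\label{area}
\tfrac12D\epsilon\leq|\Omega|\leq D\epsilon.
\end{equation}
The upper bound follows from Lemma \ref{lem coordinates}. For the lower bound, take the sections perpendicular to a diameter. Their length is a non-negative concave function on an interval of length $D$, with maximum at least $\epsilon$.

\textbf{Step (2)}. Let $u\in H^1(\Omega)$ with $\int_\Omega u=0$. For each $v\in\mathbb{S}^1$, a unique line with normal $v$ bisects the area of $\Omega$. The integral of $u$ over the half into which $v$ points is a continuous odd function of $v$, so it has a zero. Cut along the corresponding line, and repeat in each piece. After seven rounds we have $128$ convex domains $\Omega_i$ with $|\Omega_i|=|\Omega|/128$ and $\int_{\Omega_i}u=0$.

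Let $D_i\leq D$ and $\epsilon_i\leq D_i$ be the diameter and width of $\Omega_i$. Applying \eqref{area} to $\Omega_i$ and to $\Omega$, we get
\[
\epsilon_i^2\leq2|\Omega_i|\leq\frac{D^2}{64},\qquad\epsilon_i\geq\frac{|\Omega_i|}{D}\geq\frac{\epsilon}{256}.
\]
Hence both $D_i^2-\epsilon_i^2/100$ and $5\pi^2\epsilon_i^2$ are at most $D^2-10^{-7}\epsilon^2$. Proposition \ref{prop Poincare}, applied to $\Omega_i$ in its own coordinates, gives
\[
\pi^2\int_{\Omega_i}u^2\leq(D^2-10^{-7}\epsilon^2)\int_{\Omega_i}|\nabla u|^2.
\]
Summing over $i$ completes the proof.
\end{proof}

\end{document}
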